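# Where colour independence ends: a determinant/permanent dichotomy for Bethe scalar products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foda and Wheeler used colour independence to show that the rational $A_2$ on-shell/off-shell scalar product becomes a product of determinants when one level of Bethe roots is sent to infinity. We extend this to every rank and every set of levels, and prove that the extension is sharp. If no two adjacent levels stay finite, the $A_n$ scalar product is a product of $n$ determinants. Otherwise it is #P-hard, and it has no polynomial-size determinant formula unless VP = VNP. We prove the same hardness for the off-shell six-vertex scalar product, for Reshetikhin's $SU(3)$ partition function, and for the coloured domain wall partition function with fixed outgoing colours.

## 1. Setting and results

### 1.1 Notation

Put
$$f(u,v)=\frac{u-v+1}{u-v},\qquad \theta(u,v)=\frac1{(u-v)(u-v+1)},\qquad \Delta(u)=\prod_{i<j}(u_j-u_i).$$
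For lists $u,v$, write $[u-v+c]=\prod_{i,j}(u_i-v_j+c)$. When $f$, or a function of one variable, is applied to lists, we take the product over their entries. Sublists inherit their order, and $I^c$ is the complement of $I$.

**The chain.** Let $P_1,\dots,P_n$ be nonzero polynomials. Take the $\mathfrak{gl}_{n+1}$ chain with $R$-matrix $1+\mathsf P/(u-v)$, where $\mathsf P$ is the flip, and with one site $\Lambda^k\mathbb C^{n+1}$ at each root of $P_k$. The vacuum eigenvalues $\lambda_k$ of the diagonal monodromy entries $T_{kk}(z)$ have ratios
$$\alpha_k(z)=\lambda_k(z)/\lambda_{k+1}(z)=P_k(z+1)/P_k(z).$$
For $n=2$ this is, up to normalization, the fundamental/antifundamental chain of [FW].

Let $x=(x^1,\dots,x^n)$ and $b=(b^1,\dots,b^n)$, with $|x^k|=|b^k|=m_k$. The scalar product of nested Bethe vectors, normalized as in [H1, H2], is
$$S(x|b)=\mathbb C(x)\mathbb B(b).$$
The roots $b$ are *on-shell* if
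$$\alpha_k(\beta)=\frac{f(\beta,b^k\setminus\beta)}{f(b^k\setminus\beta,\beta)}\,\frac{f(b^{k+1},\beta)}{f(\beta,b^{k-1})}\qquad(\beta\in b^k),\tag{1}$$
where levels $0$ and $n+1$ are empty. They are *regular* if no two differ by $0$ or $\pm1$, and $P_k(\beta)\ne0$ for $\beta\in b^k$.

**The polynomials.** Lattice partition functions have the vertex weights $(a,b,c)=(u-w+1,\ u-w,\ 1)$.

* $\hat K(u|w)=[u-w]K(u|w)$ is the six-vertex domain wall partition function.
* $\hat{\mathcal K}(u,v|\xi)$, with $|u|=|v|=N\le L=|\xi|$, is the six-vertex partition function on the $2N\times L$ lattice with scalar product boundary conditions. It equals $[u-\xi][v-\xi]S(u|v)$ for $n=1$ and $P_1(z)=[z-\xi]$. No Bethe equations are imposed.
* $Z(t;\xi|s;y)$, with $|t|=|\xi|=\ell$ and $|s|=|y|=m$, is Reshetikhin's highest coefficient, given by (5) below. With $w=s\cup\xi$, the polynomial $\hat Z=[w-t][y-w]Z$ is an $A_2$ partition function on a square lattice of side $\ell+m$ [R, B1]. In particular $\deg\hat Z\le(\ell+m)^2$.
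* For $n=2$ we put
$$\hat S(x|b)=P_1(x^1)P_2(x^2)[x^1-b^1][x^2-b^2][x^2-x^1+1][b^2-b^1+1]\,S(x|b).$$
Section 6.2 shows that this is a polynomial in $x$.

### 1.2 Previous results

Foda and Wheeler [FW] proved that the coloured domain wall and scalar product partition functions equal their six-vertex versions when the outgoing colours are summed. They deduced that for $n=2$ the on-shell scalar product is a product of two determinants when $b^1\to\infty$ or $b^2\to\infty$. That factorization is due to Wheeler [W1], following work of Caetano and Vieira. Colour merging is now known in much greater generality [BW].

For finite roots there are sum formulas in all ranks [R, H1] and multiple integrals in rank two [W2]. Determinants are known when the second vector is special, for example twisted on-shell [B2], and for the different off-shell states that arise in separation of variables [GLR].

On the negative side, [FW] assert without proof that $\hat{\mathcal K}$ has no single determinant form, and note that none is known for the $A_2$ on-shell/off-shell product. Belliard, Pakuliak, Ragoucy and Slavnov conjectured that none exists for $Z$, and hence none for that product ([B1]; see the conclusion of [B2]). I know of no proof of any of these statements. Related hardness results allow arbitrary graphs [CFX], or insert measurements between the $R$-matrices [ABKM].

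### 1.3 New results

Fix $D\subset\{1,\dots,n\}$ and an order on $D$. Define $S_D$ as the iterated limit of
$$S(x|b)\prod_{k\in D}\frac{b^k_1\cdots b^k_{m_k}}{m_k!}$$
as the roots of the levels in $D$ tend to infinity one at a time, level by level in the given order.

**Theorem 1 (factorization).** *Without any Bethe equations,*
$$S_D=\prod_{k\in D}\mathcal D_k\ \prod_{\Gamma}S(x^\Gamma|b^\Gamma).$$
*Here $\Gamma$ runs over the maximal intervals of $\{1,\dots,n\}\setminus D$, and $S(x^\Gamma|b^\Gamma)$ is the $A_{|\Gamma|}$ scalar product on the levels in $\Gamma$. The other factors are*
$$\mathcal D_k=\frac1{\Delta(x^k)}\det\left[\frac{\alpha_k(x^k_i)\,(x^k_i)^{j-1}}{f(\tilde x^{k+1},x^k_i)}-\frac{(x^k_i+1)^{j-1}}{f(x^k_i,\tilde x^{k-1})}\right]_{i,j=1}^{m_k},$$
*where $\tilde x^{k\pm1}$ is empty if level $k\pm1$ was sent to infinity before level $k$, and equals $x^{k\pm1}$ otherwise.*

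The two formulas of [FW] are the cases $n=2$, $|D|=1$. Theorem 1 follows quickly from known zero-mode formulas. The main contribution of this paper is its converse.

We consider families of polynomials whose arguments are divided into *variables* and *parameters*. The degree is always polynomially bounded in the number of arguments. A family has *small circuits* if, for every admissible rational value of the parameters, it is computed in the variables by an arithmetic circuit over $\mathbb C$ of size bounded by a fixed polynomial in the number of arguments. The circuit may depend arbitrarily on the parameters.

Write $\Phi\preceq\Psi$ if both of the following hold:

1. Exact evaluation of $\Phi$ at rational points has a polynomial-time Turing reduction to that of $\Psi$.
2. If $\Psi$ has small circuits, so does $\Phi$.

Call $\Psi$ *hard* if $\operatorname{per}\preceq\Psi$. By Valiant's theorems [V1, V2], a hard family is #P-hard, and it has no small circuits unless $\mathrm{VP}=\mathrm{VNP}$ over $\mathbb C$.

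**Theorem 2 (hardness).** *The following families are hard.*

* (a) *$\hat{\mathcal K}(u,v|\xi)$, with variables $u$.*
* (b) *$\hat Z(t;\xi|s;y)$, with variables $\xi,y$.*
* (c) *The $A_2$ scalar product $\hat S(x|b)$, with variables $x$. The parameters are the coefficients of $P_1,P_2\in\mathbb Q[z]$ and regular, rational, on-shell roots $b$.*
* (d) *The coloured domain wall partition function of [FW], with colours $1,2$ on the left boundary and with the top colours fixed instead of summed. All rapidities are variables.*

**Theorem 3 (dichotomy).** *Fix $n$ and the ordered set $D$. Let the finite roots be regular and satisfy (1) with the levels in $D$ empty.*

* (i) *If no two levels outside $D$ are adjacent, then $S_D$ is a product of $n$ explicit determinants of orders $m_1,\dots,m_n$, divided by Vandermonde products.*
* (ii) *Otherwise, evaluating $S_D$ is #P-hard. Moreover $x\mapsto S_D$ has no polynomial-size circuits, even with divisions, unless $\mathrm{VP}=\mathrm{VNP}$.*

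Determinants and Pfaffians have small circuits, and divisions can be eliminated [St]. This gives the following.

**Corollary.** *If $\mathrm{VP}\ne\mathrm{VNP}$, no family in Theorem 2 is a polynomial-length sum of products of determinants or Pfaffians of polynomial order whose entries and prefactors have polynomial-size circuits.*

This is the conjecture of [B1, B2] in a precise form, under the hypothesis $\mathrm{VP}\ne\mathrm{VNP}$. The hypothesis is also necessary. The lattice partition functions in (a), (b) and (d) are sums over edge colourings of polynomial-size products, so they lie in VNP. They therefore have small circuits *if and only if* $\mathrm{VP}=\mathrm{VNP}$.

A proof of $\mathrm{VP}\ne\mathrm{VNP}$ has recently been announced [O]. I have not checked it, and Theorems 1–3 do not depend on it.

All results concern rational weights. The hardness results concern exact, worst-case evaluation with inhomogeneities allowed. No hardness is claimed for homogeneous chains.

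## 2. Quoted facts

**Domain walls** [K, I]. For $|u|=|w|=N$,
$$\hat K(u|w)=\frac{[u-w][u-w+1]}{\Delta(u)\Delta(-w)}\det\theta(u_i,w_j).\tag{2}$$
Iterating Korepin's recursion gives, for any list $z$,
$$\hat K(z\cup u\,|\,z\cup w)=[z-z+1][u-z+1][z-w+1]\,\hat K(u|w).\tag{3}$$
Every configuration has at least $N$ vertices of type $c$, and exactly $N!$ configurations attain this bound. So if all $u_i=\Lambda$, or if all $w_j=-\Lambda$, then
$$\hat K(u|w)=N!\,\Lambda^{N^2-N}+\text{lower powers of }\Lambda.\tag{4}$$

**The highest coefficient** ([W1]; [B1, (3.3)]).
$$Z(t;\xi|s;y)=(-1)^m\sum_{I\subset s\cup\xi,\ |I|=m}K(s-1|I)\,K(I^c|t)\,K(y|I)\,f(I,I^c).\tag{5}$$

**Reshetikhin's formula** ([R]; [B2, (6.1)]; in our normalization, [H2, (5.1)]). For $n=2$,
$$\begin{aligned}f(x^2,x^1)f(b^2,b^1)S(x|b)=\sum\ &\prod_{k=1,2}\Big(\alpha_k(x^k_{\rm I})\,\alpha_k(b^k_{\rm II})\,f(x^k_{\rm II},x^k_{\rm I})\,f(b^k_{\rm I},b^k_{\rm II})\Big)\\ &\times f(x^2_{\rm I},x^1_{\rm II})\,f(b^2_{\rm II},b^1_{\rm I})\\&\times Z(x^1_{\rm I};b^1_{\rm I}|x^2_{\rm I};b^2_{\rm I})\,Z(b^1_{\rm II};x^1_{\rm II}|b^2_{\rm II};x^2_{\rm II}).\end{aligned}\tag{6}$$
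The sum is over splittings of each list into parts I and II with $|x^k_{\rm I}|=|b^k_{\rm I}|$. When $m_2=0$ we have $Z(t;\xi|\emptyset;\emptyset)=K(\xi|t)$, and (6) is Korepin's rank-one formula.

**Zero modes.** Let $F_k=\lim_{z\to\infty}zT_{k,k+1}(z)$. If $z$ is added at level $k$, then [PRS, §5.2]
$$\lim_{z\to\infty}z\,\mathbb B(b\cup z)=F_k\mathbb B(b).\tag{7}$$
The transpose of [H2, Lemma 4.2] reads
$$\mathbb C(x)F_k=\sum_{z\in x^k}\left(\frac{\alpha_k(z)f(x^k\setminus z,z)}{f(x^{k+1},z)}-\frac{f(z,x^k\setminus z)}{f(z,x^{k-1})}\right)\mathbb C(x\setminus z).\tag{8}$$

**An empty level.** If $b^k=\emptyset$, the recursion of [H1, Proposition 4.1 and the following remark] gives $\mathbb B(b)=U'U''|0\rangle$. Here $U'$ is a polynomial in the $T_{ij}$ with $i,j\le k$, and $U''$ is a polynomial in those with $i,j>k$. The vectors $U'|0\rangle$ and $U''|0\rangle$ are the Bethe vectors of these two blocks, with roots $b^{<k}$ and $b^{>k}$.

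## 3. Proof of Theorem 1

Let $k_1,\dots,k_r$ be the given order on $D$. By (7),
$$S_D=\mathbb C(x)\,\frac{F_{k_1}^{m_{k_1}}}{m_{k_1}!}\cdots\frac{F_{k_r}^{m_{k_r}}}{m_{k_r}!}\,\mathbb B(b'),$$
where $b'$ consists of the finite levels.

**Removing a level.** Put $A(z)=\alpha_k(z)/f(x^{k+1},z)$ and $B(z)=-1/f(z,x^{k-1})$, and apply (8) $m_k$ times. A term is specified by the order in which the elements of $x^k$ are removed, together with the set $I$ of elements that take the first summand of (8).

A pair $z\in I$, $z'\in I^c$ contributes $f(z',z)$, whichever is removed first. For the pairs inside $I$, and those inside $I^c$, use
$$\sum_{\pi\in S_h}\prod_{i<j}f(z_{\pi(i)},z_{\pi(j)})=h!.$$
To prove this identity, note that the left side is an alternating polynomial of degree at most $\binom h2$ divided by $\Delta(z)$. It is therefore constant, and scaling $z$ to infinity gives its value.

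The orders on $I$ and $I^c$ can be interleaved in $\binom{m_k}{|I|}$ ways. Hence
$$\mathbb C(x)\frac{F_k^{m_k}}{m_k!}=\Big(\sum_{I\subset x^k}A(I)B(I^c)f(I^c,I)\Big)\,\mathbb C(x\setminus x^k).$$
Shifting the entries of $I^c$ by $1$ multiplies $\Delta(x^k)$ by $f(I^c,I)$. By multilinearity in the rows, as in [Ko], the sum equals
$$\Delta(x^k)^{-1}\det\big[A(x_i^k)(x_i^k)^{j-1}+B(x_i^k)(x_i^k+1)^{j-1}\big].$$
Doing this for $k_1,\dots,k_r$ in turn gives $S_D=\prod_{k\in D}\mathcal D_k\cdot S(x'|b')$, where the levels in $D$ are empty in both $x'$ and $b'$.

**Splitting at an empty level $k$.** Write $\mathbb B(b')=U'U''|0\rangle$ as in Section 2, and dually $\mathbb C(x')=\langle0|V''V'$. Let $\mathcal H_k$ be the sum of the weight spaces whose weights differ from the vacuum weight by a combination of simple roots other than the $k$-th.

Both diagonal blocks of $T$ preserve $\mathcal H_k$, and $T_{iq}$ annihilates it when $i>k\ge q$. The RTT relation
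$$[T_{ij}(u),T_{pq}(v)]=\frac{T_{pj}(v)T_{iq}(u)-T_{pj}(u)T_{iq}(v)}{u-v},\qquad i,j>k\ge p,q,$$
shows that the two blocks commute on $\mathcal H_k$. Thus $S(x'|b')=\langle0|V''U''V'U'|0\rangle$.

The vector $V'U'|0\rangle$ has the vacuum weight, so it equals $S(x'^{<k}|b'^{<k})|0\rangle$. The scalar product therefore splits at every empty level. ∎

## 4. Three reduction rules

**Lemma 4.** *We have $\Phi\preceq\Psi$ in each of the following cases. All sizes and degrees are assumed polynomially bounded, and all rational data computable in polynomial time.*

* (R1) *$\Phi$ is a linear combination of polynomially many members of $\Psi$, with affine functions substituted for the variables.*
* (R2) *$\Phi$ is a coefficient of such an expression with respect to one auxiliary quantity on which the expression depends polynomially.*
* (R3) *$\Psi=E\Phi$, where $E\ne0$ is a product of affine forms in arguments on which $\Phi$ depends polynomially.*

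*Proof.* (R1) is immediate, and Lagrange interpolation reduces (R2) to it.

For (R3), choose a direction $e=(1,\lambda,\lambda^2,\dots)$ in those arguments along which no nonconstant factor of $E$ is constant. Only polynomially many integers $\lambda$ fail. On each line of direction $e$, the polynomial $E$ has at most $\deg E$ zeros. Interpolating at small integers $\tau_j$ that avoid them gives
$$\Phi(z)=\sum_jc_j\,\frac{\Psi(z+\tau_je)}{E(z+\tau_je)}.$$
This is a Turing reduction.

For circuits, fix the parameters and choose the $\tau_j$ so that no denominator vanishes identically in the variables. Then apply Strassen's theorem [St]: a circuit with divisions that computes a polynomial can be made division-free at a cost polynomial in its size and the degree. ∎

The relation $\preceq$ is transitive. We will prove
$$\operatorname{per}\preceq H\preceq G\preceq\hat{\mathcal K}\preceq\hat Z\preceq\hat S$$
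for two auxiliary families $H$ and $G$.

## 5. The six-vertex scalar product is hard

Let $w=(w_1,\dots,w_p)$ be distinct rational parameters, and let $1\le q\le p$. For a $q\times p$ matrix $X$ of variables, let $X_J$ be the submatrix with columns $J$, and define
$$H_w(X)=\sum_{J\subset w,\ |J|=q}\frac{f(J,J^c)}{\Delta(J)}\det X_J.$$
For parameters $\eta$ and variables $u$ with $|u|=|\eta|+q$, define
$$G(u;\eta,w)=\sum_{J\subset w,\ |J|=q}[u-J^c]\,\hat K(u|\eta\cup J)\,f(J,J^c).$$
In both sums $J^c=w\setminus J$. Note that $G$ is a polynomial in $u$ and $\eta$.

The proof rests on two observations. The zeros of $f$ tie columns of $X$ together in triples, which cancels the signs in $\det X_J$. And near strings of rapidities, the Izergin determinant reproduces the minors of an arbitrary matrix $X$.

### 5.1 The reduction $\operatorname{per}\preceq H$

Let $A$ be a $d\times d$ matrix. Take $p=3d^2$, $q=3d$ and
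$$w_{ijr}=Ri+4j+r\qquad(1\le i,j\le d,\ \ r=0,1,2),$$
in lexicographic order, where $R\ge4d$ is an integer. These numbers form $d^2$ triples of consecutive integers. Numbers in different triples differ by at least $2$.

Index the rows of $X$ by pairs $(l,r)$, with $1\le l\le d$ and $r=0,1,2$, also in lexicographic order. Let the columns $(i,j,0)$, $(i,j,1)$, $(i,j,2)$ be respectively
$$A_{ij}\,e_{(i,0)},\qquad e_{(j,1)},\qquad e_{(j,2)}.$$

Suppose $J$ contributes to $H_w(X)$.

* Since $\det X_J\neq0$, for each $i$ the set $J$ contains exactly one column $(i,\sigma(i),0)$.
* Since $f(z,z+1)=0$, it then contains $(i,\sigma(i),1)$ and $(i,\sigma(i),2)$. These $3d$ columns exhaust $J$.
* Every row $(j,1)$ must be covered, so $\sigma$ is a permutation.

Call this set $J_\sigma$. Its minor is
$$\det X_{J_\sigma}=\operatorname{sgn}(\sigma)^2\prod_iA_{i\sigma(i)}=\prod_iA_{i\sigma(i)}.$$
Therefore
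$$H_w(X)=\sum_{\sigma\in S_d}W_\sigma(R)\prod_iA_{i\sigma(i)},\qquad W_\sigma(R)=\frac{f(J_\sigma,J_\sigma^c)}{\Delta(J_\sigma)}.$$

Let $R\to\infty$. The factors $f$ between different values of $i$ tend to $1$. The remaining factors give $\prod_i\beta_{\sigma(i)}=\prod_j\beta_j$, where
$$\beta_j=\prod_{j'\ne j}\prod_{r,r'}f(4j+r,\,4j'+r')\ne0.$$
Also $\Delta(J_\sigma)\sim2^d\prod_{i<i'}(R(i'-i))^9$. So all the $W_\sigma$ have the same nonzero leading term.

Each $\Delta(w)W_\sigma$ is a polynomial in $R$ of degree at most $\binom p2$. These polynomials have a common degree and a common leading coefficient $c\neq0$, both explicit. The corresponding coefficient of $\Delta(w)H_w(X)$ is $c\operatorname{per}A$. Apply (R2), with integer nodes $R\ge4d$. ∎

### 5.2 The reduction $H\preceq G$

We may assume $p\ge2$. For $1\le a\le q$ and $0\le r<p$, put
$$u^0_{ar}=\max w+ap+r,\qquad u_{ar}=u^0_{ar}+\epsilon\phi_{ar},$$
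where the $\phi_{ar}$ are new variables. Let $\eta$ be the list of the $u^0_{ar}$ with $r\ge1$. Then $|u|=|\eta|+q$. The $u^0_{ar}$ are distinct and exceed every $w_j$.

By (2), with a sign independent of $J$,
$$\hat K(u|\eta\cup J)=\pm\frac{\det M}{\Delta(u)\,\Delta(\eta)\,[\eta-J]\,\Delta(J)}.$$
Here $M$ has rows $(a,r)$, columns $\zeta\in\eta\cup J$, and entries
$$[u-\zeta][u-\zeta+1]\,\theta(u_{ar},\zeta).$$

Consider a column $\zeta=u^0_{ar}\in\eta$. Exactly two factors of $[u-\zeta][u-\zeta+1]$ vanish at $\epsilon=0$, namely
$$u_{ar}-\zeta=\epsilon\phi_{ar},\qquad u_{a,r-1}-\zeta+1=\epsilon\phi_{a,r-1}.$$
Let $c_\zeta\ne0$ be the product of the other factors at $\epsilon=0$. The column equals
$$\epsilon\,c_\zeta\big(\phi_{a,r-1}\,e_{(a,r)}-\phi_{ar}\,e_{(a,r-1)}\big)+O(\epsilon^2).$$

Divide each of these $q(p-1)$ columns by $\epsilon c_\zeta$ and set $\epsilon=0$. Then replace each row $(a,0)$ by $\sum_r\phi_{ar}\cdot\operatorname{row}(a,r)$. This multiplies the determinant by $\prod_a\phi_{a0}$.

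The new rows vanish in all columns from $\eta$. On those columns, the rows with $r\ge1$ form a triangular matrix with diagonal entries $\phi_{a,r-1}$. In a column $w_j\in J$, the new row $(a,0)$ has entry
$$[u^0-w_j][u^0-w_j+1]\sum_r\phi_{ar}\,\theta(u^0_{ar},w_j).$$
Finally, $[u^0-J^c][u^0-J]=[u^0-w]$ does not depend on $J$. It follows that
$$G(u;\eta,w)=c\,\epsilon^{q(p-1)}\Big(\prod_{a=1}^q\prod_{r=1}^{p-2}\phi_{ar}\Big)H_w(X(\phi))+O(\epsilon^{q(p-1)+1}),\tag{9}$$
where
$$X(\phi)_{aj}=\frac{[u^0-w_j+1]}{[\eta-w_j]}\sum_{r=0}^{p-1}\phi_{ar}\,\theta(u^0_{ar},w_j),\qquad c=\pm\frac{[u^0-w]\prod_\zeta c_\zeta}{\Delta(u^0)\Delta(\eta)}\ne0.$$

For each $a$, the $p\times p$ matrix $(\theta(u^0_{ar},w_j))_{r,j}$ is invertible. Indeed, by (2) its determinant is a nonzero multiple of a domain wall partition function in which every weight is positive. So $\phi\mapsto X(\phi)$ is an invertible linear map with explicit rational coefficients.

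Extract the displayed coefficient of (9) by (R2). Cancel the product of the $\phi_{ar}$ by (R3). Then substitute the inverse linear map by (R1). The result is $H_w(X)$. ∎

### 5.3 The reduction $G\preceq\hat{\mathcal K}$

We first derive a standard expansion (compare [KMT]). For distinct $\xi$,
$$\hat{\mathcal K}(u,v|\xi)=\sum_{I\subset\xi,\ |I|=N}[u-I^c][v-I^c]\,\hat K(u|I)\,\hat K(v|I)\,f(I,I^c).\tag{10}$$

It suffices to take $\xi$ generic. Multiply the rank-one case of (6) by $[u-\xi][v-\xi]$ and set $v=I\subset\xi$. Only the term with $v_{\rm I}=\emptyset$ survives, so
$$\hat{\mathcal K}(u,I|\xi)=[I-\xi+1]\,[u-I^c]\,\hat K(u|I).$$
The same holds with the first two arguments exchanged. For $N$-subsets $I,I'$ of $\xi$, formula (3) now gives
$$\hat{\mathcal K}(I',I|\xi)=\delta_{II'}\,\frac{[I-\xi+1]^2}{f(I,I^c)}.$$
Thus the $\binom LN$ polynomially normalized Bethe vectors with roots $I$, and their duals, are biorthogonal bases of the $N$-magnon space and its dual. Inserting the corresponding resolution of the identity gives (10).

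Now take $\xi=\eta\cup w$ and $v=\eta\cup v'$, where $v'$ consists of $q$ copies of $\Lambda$. Let $\eta$ be generic for the moment. The factor $[v-I^c]$ forces $I=\eta\cup J$ with $J\subset w$. By (3), the term $J$ of (10) equals the term $J$ of $G$ multiplied by
$$[\eta-\eta+1][\eta-w+1]\cdot[v'-\eta+1][v'-J^c]\,\hat K(v'|J).$$
By (4), the coefficient of $\Lambda^{q(L-1)}$ in $\hat{\mathcal K}(u,v|\xi)$ is therefore
$$q!\,[\eta-\eta+1][\eta-w+1]\,G(u;\eta,w).$$
This identity is polynomial in $\eta$, so it holds for all $\eta$. Apply (R2), and then (R3) in the arguments $\eta$. The prefactor vanishes on the strings used in §5.2, a case that (R3) covers.

This proves Theorem 2(a). A $d\times d$ permanent requires only $N=9d^3$ and $L=O(d^3)$. ∎

## 6. Rank two

### 6.1 The reduction $\hat{\mathcal K}\preceq\hat Z$

Take $\ell=L$ and $m=N$. By (5),
$$\hat Z=(-1)^N[y-s][y-\xi]\sum_{I\subset s\cup\xi,\ |I|=N}K(s-1|I)\,K(y|I)\cdot[I-t]\,\hat K(I^c|t)\,f(I,I^c).$$
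Each term is polynomial in $t$. Set $t=s\cup t'$, where $t'$ consists of $L-N$ copies of $-\Lambda$.

The factor $[I-t]$ forces $I\subset\xi$. Put $J=\xi\setminus I$, so that $I^c=s\cup J$. By (3), the last three factors of the term become
$$[s-s+1][\xi-s+1]\,f(I,J)\cdot[s-t'+1][I-t']\,\hat K(J|t').$$
By (4), the part after the dot has leading term $(L-N)!\,\Lambda^{(L-N)(L+N-1)}$.

Set $s=v+1$ and $y=u$, and compare with (10). The coefficient of this power of $\Lambda$ in $\hat Z$ is
$$\pm(L-N)!\,[u-v-1][v-v+1]\,\hat{\mathcal K}(u,v|\xi).$$
Rules (R2) and (R3) prove Theorem 2(b). ∎

### 6.2 The reduction $\hat Z\preceq\hat S$

**Polynomiality.** Let $V=\Delta(x^1)\Delta(x^2)$. The denominator of $Z(t;\xi|s;y)$ divides $[\xi-t][s-t][y-s][y-\xi]$. So, as a function of $x$, each term of (6) has denominator dividing
$$V\,P_1(x^1)P_2(x^2)\,[x^1-b^1][x^2-b^2][x^2-x^1].$$
Hence (6) expresses $V\hat S$ as a sum of polynomials of polynomially bounded degree. The sum is alternating in $x^1$ and in $x^2$, so $\hat S$ is a polynomial.

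Every summand of $V\hat S$ with $x_{\rm I}\neq\emptyset$ is a polynomial multiple of $P_k(z+1)$ for some $k$ and some $z\in x^k$. The one remaining summand is
$$V\,P_1(x^1)P_2(x^2)\,\alpha_1(b^1)\alpha_2(b^2)\,\hat Z(b^1;x^1|b^2;x^2).$$
Multiplying all the equations (1) gives $\alpha_1(b^1)\alpha_2(b^2)=1$ for on-shell $b$.

**Choice of chain.** Call a rational list $b=(b^1,b^2)$ *good* if no two entries of $(0,b^1,b^2)$ differ by $0$ or $\pm1$. Put $\delta=(m_1+m_2)^2$.

For good $b$, Hermite interpolation gives $P_1,P_2\in\mathbb Q[z]$ of degree $O(\delta)$, in polynomial time, such that

* $P_k(z)\equiv1$ and $P_k(z+1)\equiv0$ modulo $z^{2\delta+1}$;
* for each $\beta\in b^k$, we have $P_k(\beta)=1$, and $P_k(\beta+1)$ equals the right side of (1).

The interpolation nodes $0,1,\beta,\beta+1$ are distinct because $b$ is good. By the second condition, $b$ is regular and on-shell for this chain.

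By the first condition, $V(\hat S-\hat Z)$ vanishes to order at least $2\delta+1$ at $x=0$. Since $\deg V\le\delta$,
$$\hat S(x|b)=\hat Z(b^1;x^1|b^2;x^2)+(\text{terms of degree}>\delta\text{ in }x).$$
But $\deg\hat Z\le\delta$. So $\hat Z$ is the sum of the coefficients of $\epsilon^0,\dots,\epsilon^\delta$ in $\hat S(\epsilon x|b)$. Rules (R1) and (R2) give the reduction for good $b$.

For arbitrary rational $b$, the list $b+\tau(1,2,\dots,m_1+m_2)$ is good for all but $O(\delta)$ values of $\tau$. Since $\hat Z$ is polynomial in $b$, interpolation in $\tau$ completes the proof of Theorem 2(c). ∎

### 6.3 Fixed outgoing colours

Normalize the $a$-weight to $1$. A vertex is then the operator $\check R(z)=(1+z\mathsf P)/(1+z)$ from its (left, bottom) edges to its (top, right) edges. Assume that no two rapidities differ by $\pm1$.

By the Yang–Baxter equation and $\check R(z)\check R(-z)=1$, the operator of a wiring diagram depends only on the rapidities and on the permutation of the lines. A transposition of two lines with equal rapidities acts trivially: bring them next to each other, use $\check R(0)=1$, and move them back. Hence the operator depends only on the initial and final *lists of rapidities*.

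Take the square lattice with rows $(\rho,\xi)$ from top to bottom and columns $(\xi,\rho)$ from left to right. Read the inputs down the left side and then along the bottom. Read the outputs along the top and then down the right side. The lattice changes the list of rapidities by
$$(\rho,\xi\,;\,\xi,\rho)\longmapsto(\xi,\rho\,;\,\rho,\xi).$$
Two disjoint rectangles, one on each side of the semicolon, make the same change.

With domain wall boundary conditions, the second rectangle is entirely white and has weight $1$. The first is a six-vertex rectangle in the colours $1,2$, with rows $\rho$ and columns $\xi$. Its boundary colours are the prescribed left and top colours of the square, which we may choose freely.

Choose $\rho=(u,v)$ and the scalar product boundary colours. With polynomial weights, the square then has partition function
$$[\rho-\rho+1][\xi-\xi+1][\xi-\rho+1]\,\hat{\mathcal K}(u,v|\xi).$$
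This polynomial identity holds for all rapidities. Rules (R1) and (R3) prove Theorem 2(d). ∎

Thus the sum over outgoing colours in [FW] is essential. With the sum, the partition function is Izergin's determinant. Without it, the partition function is #P-hard.

## 7. Proof of Theorem 3

In case (i), every interval $\Gamma$ in Theorem 1 is a single level $k$, and (1) reduces to the $A_1$ Bethe equations on that level. Slavnov's formula [S] gives
$$S(x^k|b^k)=\frac1{\Delta(x^k)\Delta(-b^k)}\det\left[\frac{\alpha_k(x^k_i)\prod_{l\ne j}(b^k_l-x^k_i+1)-\prod_{l\ne j}(b^k_l-x^k_i-1)}{b^k_j-x^k_i}\right].$$
Together with the factors $\mathcal D_k$, this gives one determinant for each level.

In case (ii), suppose $k,k+1\notin D$. Take $m_j=0$ and $P_j=1$ for all other $j$. Then $S_D$ is the $A_2$ on-shell/off-shell scalar product for $P_k,P_{k+1}$. Multiplying it by the explicit factor in §1.1 gives $\hat S$.

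Values of $\hat S$ at exceptional points can be recovered by interpolation along a line, and divisions can be removed from circuits, both as in Lemma 4. Theorem 2(c) therefore applies. ∎

## References

[ABKM] S. Aaronson, A. Bouland, G. Kuperberg, S. Mehraban, *The computational complexity of ball permutations*, STOC 2017.

[B1] S. Belliard, S. Pakuliak, E. Ragoucy, N. Slavnov, *Highest coefficient of scalar products in SU(3)-invariant integrable models*, arXiv:1206.4931.

[B2] S. Belliard, S. Pakuliak, E. Ragoucy, N. Slavnov, *The algebraic Bethe ansatz for scalar products in SU(3)-invariant integrable models*, arXiv:1207.0956.

[BW] A. Borodin, M. Wheeler, *Coloured stochastic vertex models and their spectral theory*, Astérisque 437 (2022).

[CFX] J.-Y. Cai, Z. Fu, M. Xia, *Complexity classification of the six-vertex model*, Inform. and Comput. 259 (2018).

[FW] O. Foda, M. Wheeler, *Colour-independent partition functions in coloured vertex models*, arXiv:1301.5158.

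[GLR] N. Gromov, F. Levkovich-Maslyuk, P. Ryan, *Determinant form of correlators in high rank integrable spin chains via separation of variables*, JHEP (2021).

[H1] A. Hutsalyuk, A. Liashyk, S. Pakuliak, E. Ragoucy, N. Slavnov, *Scalar products of Bethe vectors in the models with gl(m|n) symmetry*, arXiv:1704.08173.

[H2] A. Hutsalyuk, A. Liashyk, S. Pakuliak, E. Ragoucy, N. Slavnov, *Actions of the monodromy matrix elements onto gl(m|n)-invariant Bethe vectors*, arXiv:2005.09249.

[I] A. Izergin, *Partition function of the six-vertex model in a finite volume*, Sov. Phys. Dokl. 32 (1987), 878–879.

[K] V. Korepin, *Calculation of norms of Bethe wave functions*, Comm. Math. Phys. 86 (1982), 391–418.

[KMT] N. Kitanine, J. M. Maillet, V. Terras, *Form factors of the XXZ Heisenberg spin-1/2 finite chain*, Nucl. Phys. B 554 (1999), 647–678.

[Ko] I. Kostov, *Three-point function of semiclassical states at weak coupling*, arXiv:1205.4412.

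[O] OpenAI, *VP and VNP are different*, OpenAI Math Release preprint, 23 November 2026, as cited in arXiv:2612.16495.

[PRS] S. Pakuliak, E. Ragoucy, N. Slavnov, *Nested algebraic Bethe ansatz in integrable models: recent results*, arXiv:1803.00103.

[R] N. Reshetikhin, *Calculation of the norm of Bethe vectors in models with SU(3)-symmetry*, Zap. Nauchn. Sem. LOMI 150 (1986), 196–213.

[S] N. Slavnov, *Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz*, Theor. Math. Phys. 79 (1989), 502–508.

[St] V. Strassen, *Vermeidung von Divisionen*, J. reine angew. Math. 264 (1973), 184–202.

[V1] L. Valiant, *The complexity of computing the permanent*, Theoret. Comput. Sci. 8 (1979), 189–201.

[V2] L. Valiant, *Completeness classes in algebra*, STOC 1979.

[W1] M. Wheeler, *Scalar products in generalized models with SU(3)-symmetry*, arXiv:1204.2089.

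[W2] M. Wheeler, *Multiple integral formulae for the scalar product of on-shell and off-shell Bethe vectors in SU(3)-invariant models*, arXiv:1306.0552.
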